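\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\An}[1]{\|#1\|_{A(G)}}

\begin{document}

\title[A sharp spectral idempotent theorem]{A sharp spectral form of the non-abelian idempotent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $f$ be an integer-valued function on $G$ of algebra norm at most $M$. The uncertainty principle says that the size of the support of a non-zero function, times the dimension of the span of its translates, is at least $|G|$. Indicator functions of cosets give equality. We show that $f$ is a sum of at most $(1+\epsilon)M$ integer-valued functions, with norms summing to at most $(1+\epsilon)M$, each of which attains equality up to a factor of $\exp(O(M/\epsilon))$. The constants are absolute, and the exponential dependence on $M$ is best possible. The reason is that a gap of constant length in the singular values of an integer-valued function forces the function to split exactly.

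We also show that if the translates of $f$ span a space of dimension $r$, then $f$ is a signed sum of $\exp(O(M\log^2 2r))$ indicator functions of cosets. We do not obtain $\exp(O(M))$ cosets in general.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group of order $n$. A function $f:G\to\C$ determines the $G\times G$ matrix
\[
T_f(x,y):=f(xy^{-1}),
\]
which is $n$ times the operator of normalised left convolution by $f$. If $\sigma_1,\dots,\sigma_n$ are the singular values of $T_f$, then the \emph{algebra norm} of $f$ is
\[
\An{f}:=\frac1n\sum_{i=1}^n\sigma_i .
\]
For abelian $G$ this is the $\ell^1$-norm of the Fourier transform. The indicator function of a coset has norm $1$, and Sanders proved the following converse.

\begin{theorem}[\cite{San11}]\label{thm.sanders}
If $f:G\to\Z$ has $\An f\le M$, then $f$ is a sum of at most $L(M)$ functions of the form $\pm1_{xH}$ with $H\le G$.
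\end{theorem}

This is a quantitative form of the idempotent theorem of Cohen, Lefranc and Host \cite{Coh,Lef,Hos}, and it extends the abelian theorem of Green and Sanders \cite{GS}. The bound in \cite{San11} is a triple tower, which was reduced to a triple exponential in \cite{San21}. For abelian groups $\exp(M^{4+o(1)})$ is proved in \cite{San20}. Beke, Goh, Hatami, Jaffe and Naylor have recently proved the analogous theorem for Schur multipliers; see \cite{Lev} for an account.

Intervals in $\Z/p\Z$ show that $L(M)=\exp(\Omega(M))$, and the question left open in \cite{San11} is how far this is from the truth. A bound of $\exp(O(M))$ would contain Littlewood's conjecture on exponential sums. That conjecture was proved by Konyagin \cite{Kon} and by McGehee, Pigno and Smith \cite{MPS}, using the ordering of the integers, and a finite group has no such ordering.

Our aim is a structure theorem of exactly this strength for every finite group. The price is that we measure the resemblance of a function to a coset spectrally. Write
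\[
r(f):=\rank T_f=\sum_{\pi\in\widehat G}d_\pi\rank\widehat f(\pi)
\qquad\text{and}\qquad
U(f):=\frac{|\supp f|\,r(f)}{n}.
\]
Thus $r(f)$ is the dimension of the span of the right translates of $f$. In the abelian case it is the size of the Fourier support. The uncertainty principle \cite{DS,Mes} states that $U(f)\ge1$ for $f\ne0$, with equality exactly for the multiples of translates of one-dimensional characters of subgroups. In particular $U(1_{xH})=1$.

The norm does not control $U$: the function $1_G-1_{\{1_G\}}$ has norm at most $2$, while its value of $U$ is $n-1$ when $n>2$. So a function must be split before $U$ can be small. Our main result is that very few pieces are needed, and that almost no norm is lost.

\begin{theorem}\label{thm.main}
Suppose that $G$ is a finite group, $f:G\to\Z$ has $\An f\le M$, and $\epsilon\in(0,1]$. Then there are non-zero integer-valued functions $f_1,\dots,f_k$ with
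\[
f=f_1+\dots+f_k,\qquad k\le\sum_{i=1}^k\An{f_i}\le(1+\epsilon)M,
\]
such that
\[
U(f_i)\le\exp\bigl(400\pi\epsilon^{-1}\An{f_i}\bigr)\qquad\text{for every }i.
\]
\end{theorem}

The exponential dependence cannot be improved (see \S\ref{sec.con}). Grouping the cosets in \cite{GS} according to their subgroups gives a statement of this shape for abelian groups, with a doubly exponential bound. None of the results quoted above has an exponent linear in $M$.

The method also gives an approximation theorem. Its point is that the approximant is integer-valued. Without that requirement one could simply truncate the Fourier expansion.

\begin{corollary}\label{cor.approx}
Suppose that $f:G\to\Z$ has $\An f\le M$, and $\epsilon\in(0,1]$. Then there is some $g:G\to\Z$ with
\[
\E_{x\in G}|f(x)-g(x)|^2\le\epsilon,\qquad r(g)\le\epsilon^{-1}e^{400\pi M},\qquad\An g\le M+1 .
\]
\end{corollary}

This yields an inequality of Littlewood type in every finite group.

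\begin{corollary}\label{cor.lw}
Suppose that $G$ is non-trivial, and let $d$ be the least dimension of a non-trivial irreducible representation of $G$ over $\mathbb Q$. If $A\subset G$ has density $\alpha\in(0,1/2]$, then
\[
\An{1_A}\ge\frac{1}{400\pi}\log\frac{\alpha d}{2}.
\]
\end{corollary}

For $G=\Z/p\Z$ we have $d=p-1$, and the corollary is the Littlewood problem modulo a prime studied in \cite{GK,San07}.

Theorem \ref{thm.main} reduces the search for the right bound in Theorem \ref{thm.sanders} to functions with $U(f)\le e^{O(M)}$. Our second theorem passes from small rank to cosets, with an exponent that is linear in $M$.

\begin{theorem}\label{thm.cosets}
Suppose that $f:G\to\Z$ is non-zero, with $\An f\le M$ and $r(f)=r$. Then there are subgroups $K,H\le G$ of index at most $\exp(O(M\log^22r))$ such that $f$ is constant on every coset $Kx\cap xH$. In particular, $f$ is a sum of $\exp(O(M\log^22r))$ functions $\pm1_{xH'}$ with $H'\le G$.
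\end{theorem}

This gives $\exp(M^{1+o(1)})$ cosets whenever $\log r=M^{o(1)}$. We should be clear about where we fall short. The rank supplied by Theorem \ref{thm.main} can be exponential in $M$, so the two theorems together do not prove $L(M)=\exp(O(M))$.

\section{An overview of the paper}

The proofs in \cite{GS,San11} find a subgroup by means of a Fre{\u\i}man-type theorem and then average over it. We use neither approximate groups nor averaging. Instead we distribute the norm of $f$ over scales $t>0$ by putting
\begin{equation}\label{eq.w}
w_f(t):=\frac tn\sum_{i=1}^n\log\Bigl(1+\frac{\sigma_i^2}{t^2}\Bigr).
\end{equation}
Since $\int_0^\infty\log(1+\sigma^2/t^2)\,dt=\pi\sigma$, we have
\begin{equation}\label{eq.int}
\int_0^\infty w_f(t)\,\frac{dt}{t}=\pi\An f .
\end{equation}
For a coset of $H$, the function $w_f$ is concentrated near $t=|H|$. By \eqref{eq.int}, every interval of logarithmic length a large multiple of $\An f$ contains a scale at which $w_f$ is below a small absolute constant. We show that an integer-valued function splits at any such scale. There are four steps.

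\begin{enumerate}
\item \emph{(Sampling)} A random submatrix of $T_f$, in which each row and column is kept with probability $1/t$, has expected rank $O(w_f(t)n/t)$. This uses the fact that a non-zero integer minor has absolute value at least $1$, as in L\"uck's approximation theorem \cite{Luc}.

\item \emph{(Reconstruction)} A small sampled rank implies that, outside a few rows and columns, $T_f$ is a matrix of low rank plus a sparse matrix. The low rank matrix is built from the sample, as in rank testing \cite{KS}.

\item \emph{(Symmetrisation)} Any two translates of the low rank matrix agree outside a few rows and columns. A majority vote, in the manner of \cite{BLR}, turns it into a function on $G$. The uncertainty principle modulo primes shows that this function is integer-valued.

\item \emph{(Comparison)} The function just found is close in algebra norm to a spectral truncation of $f$, so the norms of the two pieces almost add up.
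\end{enumerate}

The nearest earlier statement we know is that of Gopalan, O'Donnell, Servedio, Shpilka and Wimmer \cite{GOSSW}. They show that a Boolean function on $\F_2^m$ which is close enough to having a sparse Fourier transform is close to a sparse Boolean function. The closeness they require is a higher power of the reciprocal of the sparsity. The linear exponent in Theorem \ref{thm.main} depends on being able to work when the product of rank and error is merely a small constant.

Basic facts are collected in \S\ref{sec.basic}. The first two steps are in \S\ref{sec.sample}, the third is in \S\ref{sec.sym} and the fourth is in \S\ref{sec.gap}. Theorem \ref{thm.main} and the corollaries are deduced in \S\ref{sec.pmt}. Theorem \ref{thm.cosets} is proved independently in \S\ref{sec.cosets}.

\section{Convolution matrices: notation and basic properties}\label{sec.basic}

We write $T[X,Y]$ for the submatrix of $T$ with rows in $X$ and columns in $Y$. A $G\times G$ matrix is \emph{invariant} if $T(xa,ya)=T(x,y)$ for all $x,y,a\in G$. The invariant matrices are exactly the matrices $T_f$, and they form an algebra closed under adjoints. Hence the spectral projections of $|T_f|:=(T_f^*T_f)^{1/2}$ are invariant, and so are the factors in the polar decomposition of $T_f$.

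Put $\rho(f):=r(f)/n$ and
\[
\|f\|_2^2:=\sum_{x\in G}|f(x)|^2=\frac1n\sum_{i=1}^n\sigma_i^2 .
\]
Then
\begin{equation}\label{eq.norms}
\|f\|_\infty\le\An f\le\rho(f)^{1/2}\|f\|_2 .
\end{equation}
The first inequality holds because $f(x)=\frac1n\tr(T_fP)$ for a permutation matrix $P$. The second is the Cauchy--Schwarz inequality. In particular, a non-zero integer-valued function has algebra norm at least $1$.

\begin{lemma}[Sparse matrices of low rank]\label{lem.sparse}
Suppose that a matrix over any field has rank at most $R$, and at most $d$ non-zero entries in each column. Then it has at most $dR$ non-zero rows.
\end{lemma}

\begin{proof}
Choose at most $R$ columns spanning the column space. Every column vanishes outside the union of their supports.
\end{proof}

If $h$ is a non-zero function from $G$ to any field, then every row of $T_h$ is non-zero. The lemma therefore gives the uncertainty principle over that field:
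\begin{equation}\label{eq.up}
|\supp h|\cdot\rank T_h\ge n .
\end{equation}

The next lemma says that the rank of an invariant matrix is spread evenly among its rows and columns.

\begin{lemma}[Deleting rows and columns]\label{lem.delete}
Suppose that $g:G\to\C$ and $X,Y\subset G$. Then
\[
\rank T_g[X,Y]\ge r(g)\Bigl(1-\frac{|G\setminus X|+|G\setminus Y|}{n}\Bigr).
\]
\end{lemma}

\begin{proof}
The orthogonal projection $P$ onto the column space of $T_g$ is invariant, so each of its diagonal entries is $\rho(g)$. Let $E$ be the space of vectors in the column space which vanish on $X$, and let $(e_j)$ be an orthonormal basis of $E$. Then
\[
\dim E=\sum_{x\notin X}\sum_j|e_j(x)|^2\le\sum_{x\notin X}P(x,x)=\rho(g)|G\setminus X| .
\]
The same argument for the transpose shows that $\rank T_g[G,Y]\ge r(g)-\rho(g)|G\setminus Y|$. Deleting the rows outside $X$ lowers this rank by at most $\dim E$.
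\end{proof}

\section{The rank of a random submatrix}\label{sec.sample}

There is no group in this section. Let $T$ be an $n\times n$ integer matrix with singular values $\sigma_1,\dots,\sigma_n$. For $p,q\in[0,1]$, let $X$ contain each row index with probability $p$, and let $Y$ contain each column index with probability $q$, all independently. Put
\[
\phi(X,Y):=\rank T[X,Y]\qquad\text{and}\qquad R(p,q):=\E\,\phi(X,Y).
\]
The function $R$ is a polynomial, increasing in each variable, and it vanishes when $pq=0$.

\begin{lemma}[Sampling]\label{lem.sample}
For every $p\in[0,1]$,
\[
R(p,p)\log2\le\sum_{i=1}^n\log(1+p^2\sigma_i^2).
\]
\end{lemma}

\begin{proof}
Let $D$ be an integer matrix of rank $k$, with non-zero singular values $s_1,\dots,s_k$. By the Cauchy--Binet formula, $\prod_js_j^2$ is the sum of the squares of the $k\times k$ minors of $D$, and so it is at least $1$. Hence
\[
2^k\le\prod_j2s_j\le\prod_j(1+s_j^2)=\sum_{|I|=|J|}(\det D[I,J])^2 .
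\]
Apply this to $D=T[X,Y]$ and take expectations:
\[
\E\,2^{\phi(X,Y)}\le\sum_{|I|=|J|}p^{2|I|}(\det T[I,J])^2=\prod_{i=1}^n(1+p^2\sigma_i^2).
\]
The lemma follows from Jensen's inequality.
\end{proof}

\begin{proposition}[Reconstruction]\label{prop.recon}
Suppose that $p\in(0,1]$, and put $R_0:=R(p,p)$. Then there are a rational $n\times n$ matrix $B$, a set $X_0$ of rows and a set $Y_0$ of columns such that
\begin{enumerate}
\item $\rank B\le4R_0$;
\item each of $X_0$ and $Y_0$ omits at most $4R_0/p$ indices;
\item $B$ and $T$ differ in at most $4R_0/p^2$ positions of $X_0\times Y_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $X$ and $Y$, let $T[I,J]$ be a largest non-singular submatrix of $T[X,Y]$, and put
\[
B:=T[\,\cdot\,,J]\,T[I,J]^{-1}\,T[I,\,\cdot\,]\qquad\text{and}\qquad S:=T-B .
\]
If $\phi(X,Y)=0$ we take $B=0$. The matrix $B$ has rank $|I|=\phi(X,Y)$. Gaussian elimination shows that
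\begin{equation}\label{eq.schur}
\phi(X',Y')=|I|+\rank S[X',Y']\qquad\text{whenever }X'\supset I\text{ and }Y'\supset J .
\end{equation}
In particular $S[X,Y]=0$.

Call a row $x$ \emph{new} if $S[x,Y]\ne0$, and a column $y$ \emph{new} if $S[X,y]\ne0$. Call $(x,y)$ an \emph{error} if neither $x$ nor $y$ is new and $S(x,y)\neq0$. A new row lies outside $X$, and a new column lies outside $Y$. An error has $x\notin X$ and $y\notin Y$.

By \eqref{eq.schur}, a row $x\notin X$ is new exactly when adding it increases $\phi$ by one, and likewise for columns. Now take $x\notin X$ and $y\notin Y$, and write $a=S[x,Y]$, $b=S[X,y]$ and $c=S(x,y)$. Then
\begin{multline*}
\phi(X\cup\{x\},Y\cup\{y\})-\phi(X\cup\{x\},Y)-\phi(X,Y\cup\{y\})+\phi(X,Y)\\
=\rank\begin{pmatrix}0&b\\a&c\end{pmatrix}-\rank a-\rank b .
\end{multline*}
If $a$ or $b$ is non-zero, the right hand side is $0$. If both vanish, it is $1$ or $0$ according as $c\neq0$ or $c=0$. So this second difference is the indicator of the event that $(x,y)$ is an error. In particular it is never negative.

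Let $N_1$, $N_2$ and $N_{12}$ be the numbers of new rows, new columns and errors, and sample with probabilities $p',q'$. The partial derivatives of $R$ are sums of expected differences of $\phi$, so
\[
\E N_1=(1-p')\,\partial_1R,\qquad
\E N_2=(1-q')\,\partial_2R,\qquad
\E N_{12}=(1-p')(1-q')\,\partial_1\partial_2R,
\]
where the derivatives are taken at $(p',q')$ and are non-negative. Now choose $(p',q')$ uniformly from $[0,p]^2$. Integrating, and using the monotonicity of $R$ and its vanishing on the axes, we get
\[
\E\phi\le R_0,\qquad\E N_1\le R_0/p,\qquad\E N_2\le R_0/p,\qquad\E N_{12}\le R_0/p^2 .
\]
Hence some outcome has $\phi+pN_1+pN_2+p^2N_{12}\le4R_0$. Take the corresponding matrix $B$, and let $X_0$ and $Y_0$ consist of the rows and columns which are not new.
\end{proof}

\section{From a matrix to a function}\label{sec.sym}

When Proposition \ref{prop.recon} is applied to $T_f$, the matrix it produces need be neither invariant nor integral. Both properties can be restored.

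\begin{proposition}[Symmetrisation]\label{prop.sym}
Suppose that $f:G\to\Z$, $t>0$ and $0<\eta\le1/64$. Suppose that $B$ is a rational $G\times G$ matrix of rank at most $\eta n/t$. Suppose also that $X_0,Y_0\subset G$ each omit at most $\eta n$ elements, and that $B$ and $T_f$ differ in at most $\eta nt$ positions of $X_0\times Y_0$. Then there is some $g:G\to\Z$ with
\[
\rho(g)\le2\eta/t\qquad\text{and}\qquad|\supp(f-g)|\le2\eta t .
\]
\end{proposition}

\begin{proof}
For $a\in G$ put $B_a(x,y):=B(xa,ya)$. Consider the restriction of $B-B_a$ to
\[
(X_0\cap X_0a^{-1})\times(Y_0\cap Y_0a^{-1}).
\]
It has rank at most $2\eta n/t$. Since $T_f$ is invariant, it has at most $2\eta nt$ non-zero entries. Delete the columns with more than $t$ non-zero entries, of which there are at most $2\eta n$. By Lemma \ref{lem.sparse}, what remains has at most $2\eta n$ non-zero rows, and we delete these too. This leaves sets $X_a\subset X_0$ and $Y_a\subset Y_0$, each omitting at most $4\eta n$ elements of $G$, with
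\[
B=B_a\quad\text{on }X_a\times Y_a .
\]

Let $X_*$ be the set of $x$ which lie outside $X_a$ for fewer than $n/4$ values of $a$, and define $Y_*$ similarly. Then $X_*\subset X_0$ and $Y_*\subset Y_0$. By averaging, each of $X_*$ and $Y_*$ omits at most $16\eta n\le n/4$ elements.

For $z\in G$, let $g(z)$ be a most frequent value of $B(zb,b)$ as $b$ ranges over $G$. If $(x,y)\in X_*\times Y_*$, then $B(xa,ya)=B(x,y)$ for more than $n/2$ values of $a$. Putting $z=xy^{-1}$ and $b=ya$, we see that $g(xy^{-1})=B(x,y)$. Thus
\begin{equation}\label{eq.agree}
T_g=B\quad\text{on }X_*\times Y_* .
\end{equation}
Lemma \ref{lem.delete} now gives $r(g)/2\le\rank B$, which is the bound on $\rho(g)$.

For each $z\in G$ there are at least $n/2$ pairs $(zy,y)$ in $X_*\times Y_*$. If $f(z)\neq g(z)$, then $B$ and $T_f$ differ at all of these pairs, by \eqref{eq.agree}. This gives $|\supp(f-g)|\le2\eta t$.

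It remains to show that the rational-valued function $g$ is integer-valued. Let $N$ be the least common denominator of its values, and suppose that a prime $\ell$ divides $N$. The reduction $h$ of $Ng$ modulo $\ell$ is non-zero, by the minimality of $N$. It vanishes wherever $g=f$, and the rank of $T_h$ over $\F_\ell$ is at most $r(g)$. So \eqref{eq.up} gives
\[
n\le|\supp(f-g)|\,r(g)\le4\eta^2n,
\]
which is false. Hence $N=1$.
\end{proof}

\section{Splitting at a spectral gap}\label{sec.gap}

For $t>0$, define $f_+$ and $f_-$ by
\[
T_{f_+}:=T_f\,1_{(t,\infty)}(|T_f|)\qquad\text{and}\qquad f_-:=f-f_+ .
\]
The non-zero singular values of $T_f$ are shared out between $T_{f_+}$ and $T_{f_-}$, so
\begin{equation}\label{eq.add}
\An f=\An{f_+}+\An{f_-}.
\end{equation}
In general neither part is close to being integer-valued. The main step of the paper is that both are when $w_f(t)$ is small, however large the norm of $f$ may be.

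\begin{proposition}[Splitting]\label{prop.gap}
Suppose that $f:G\to\Z$, $t\ge1$, $0<\delta\le1/400$ and $w_f(t)\le\delta$. Then there is some $g:G\to\Z$ with
\[
\rho(g)\le12\delta/t,\qquad\|f-g\|_2^2\le7\delta t\qquad\text{and}\qquad\An{g-f_+}\le6\delta .
\]
In particular,
\[
\An g+\An{f-g}\le\An f+12\delta .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem.sample} to $T_f$ with $p=1/t$. By \eqref{eq.w},
\[
R(p,p)\le\frac{\delta n}{t\log2}\le\frac{3\delta n}{2t}.
\]
Proposition \ref{prop.recon} then supplies the hypotheses of Proposition \ref{prop.sym} with $\eta=6\delta\le1/64$. We obtain $g:G\to\Z$ such that, writing $s:=f-g$,
\[
\rho(g)\le12\delta/t\qquad\text{and}\qquad|\supp s|\le12\delta t .
\]

We have $\log(1+x)\ge\log2$ for $x\ge1$, and $\log(1+x)\ge x\log2$ for $0\le x\le1$. So the hypothesis on $w_f(t)$ also gives
\[
\rho(f_+)\le\frac{3\delta}{2t}\qquad\text{and}\qquad\|f_-\|_2^2\le\frac{3\delta t}{2}.
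\]
Put
\[
h:=f_+-g=s-f_- .
\]
The first expression shows that $\rho(h)\le14\delta/t$. By \eqref{eq.norms}, little of the mass of $h$ can lie on the support of $s$:
\[
\sum_{x\in\supp s}|h(x)|^2\le|\supp s|\,\rho(h)\|h\|_2^2\le168\delta^2\|h\|_2^2\le\tfrac14\|h\|_2^2 .
\]
The second expression shows that $h=-f_-$ off the support of $s$. Therefore
\[
\|h\|_2^2\le\tfrac43\|f_-\|_2^2\le2\delta t .
\]
Using \eqref{eq.norms} again, $\An h\le\sqrt{28}\,\delta\le6\delta$. Moreover
\[
\|s\|_2^2\le(\|h\|_2+\|f_-\|_2)^2\le\bigl(\sqrt2+\sqrt{3/2}\bigr)^2\delta t\le7\delta t .
\]
Finally $g=f_+-h$ and $s=f_-+h$, so the last assertion follows from \eqref{eq.add}.
\end{proof}

\section{The proof of the main theorem}\label{sec.pmt}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We may assume that $f\ne0$. Put $\delta:=\epsilon/400$, and call a non-zero function $F:G\to\Z$ \emph{reduced} if
\[
\rho(F)\|F\|_2^2\le\exp(\pi\delta^{-1}\An F).
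\]
Since $|\supp F|\le\|F\|_2^2$, a reduced function satisfies the required bound on $U$.

Suppose that $F$ is not reduced. The interval $[\rho(F)^{-1},\|F\|_2^2]$ then has measure greater than $\pi\delta^{-1}\An F$ with respect to $dt/t$. By \eqref{eq.int} it contains a point $t$ with $w_F(t)\le\delta$, and $t\ge1$ because $\rho(F)\le1$. Let $g$ be given by Proposition \ref{prop.gap}. Then
\[
\rho(g)\le12\delta\rho(F)<\rho(F)\qquad\text{and}\qquad\|F-g\|_2^2\le7\delta\|F\|_2^2<\|F\|_2^2 .
\]
The first inequality shows that $g\ne F$, and the second that $g\ne0$. So $F$ is the sum of two non-zero integer-valued functions whose norms add up to at most $\An F+12\delta$.

Starting from $f$, keep splitting any part which is not reduced. After $j$ splittings there are $j+1$ parts, each of norm at least $1$, and their norms sum to at most $M+12\delta j$. Hence $j+1\le M+12\delta j$, and so $j\le2M$. The process therefore stops. When it does, every part is reduced, and the norms sum to at most $M+24\delta M\le(1+\epsilon)M$.
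\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.approx}]
If $\epsilon n\le e^{400\pi M}$, we take $g=f$. Otherwise, by \eqref{eq.int}, there is some $t$ with
\[
1\le\epsilon ne^{-400\pi M}\le t\le\epsilon n\qquad\text{and}\qquad w_f(t)\le1/400 .
\]
Proposition \ref{prop.gap} with $\delta=1/400$ gives $g:G\to\Z$ with $\|f-g\|_2^2\le\epsilon n$, with $\An g\le M+1$, and with $r(g)\le n/t\le\epsilon^{-1}e^{400\pi M}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.lw}]
Apply Corollary \ref{cor.approx} to $1_A$, with $M=\An{1_A}$ and $\epsilon=\alpha/2$. Every integer constant differs from $1_A$ on a set of density at least $\alpha$, so the function $g$ is not constant. The rational span of its right translates is therefore a representation of dimension $r(g)$ on which $G$ acts non-trivially. It has a non-trivial irreducible constituent, so $d\le r(g)\le2\alpha^{-1}e^{400\pi M}$.
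\end{proof}

\section{From small rank to cosets}\label{sec.cosets}

We use the reverse Minkowski theorem of Regev and Stephens-Davidowitz.

\begin{theorem}[{\cite[Theorem 1.2]{RSD}}]\label{thm.rm}
Suppose that $\Lambda$ is a lattice of rank $k\ge1$ in Euclidean space, and that every sublattice of $\Lambda$ has determinant at least $1$. Then
\[
\sum_{z\in\Lambda}\exp\bigl(-100\pi(\log k+2)^2\|z\|^2\bigr)\le3/2 .
\]
\end{theorem}

An arbitrary lattice need not satisfy this hypothesis. However, it has a canonical sublattice for which both the dual and the quotient do, and being canonical this sublattice is invariant under any group of isometries of the lattice. It is a term in the filtration of Stuhler and Grayson \cite{Stu,Gra}.

\begin{proof}[Proof of Theorem \ref{thm.cosets}]
Write $(\delta_x)_{x\in G}$ for the standard basis of $\R^G$, and let $G$ act orthogonally by $\lambda(a)\delta_x:=\delta_{xa^{-1}}$. Invariant matrices commute with this action. Let $T_f=Q|T_f|$ be the polar decomposition, and let $V$ be the range of $|T_f|$, which has dimension $r$. Put
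\[
u:=|T_f|^{1/2}Q^*\delta_{1_G}\qquad\text{and}\qquad v:=|T_f|^{1/2}\delta_{1_G}.
\]
Then
\[
f(x)=\langle u,\lambda(x)v\rangle\qquad\text{and}\qquad\|u\|^2=\|v\|^2=\An f\le M,
\]
and the orbits of $u$ and of $v$ each span $V$. Let $\Lambda$ be the additive group generated by the orbit of $v$. Its elements have integer inner products with the whole orbit of $u$. So $\Lambda$ is a $G$-invariant lattice of full rank in $V$, and $u\in\Lambda^*$.

Among all sublattices of $\Lambda$, including $\{0\}$ with determinant $1$, choose $\Lambda_1$ of least determinant and, subject to that, of greatest rank. This is possible because only finitely many sublattices have determinant at most $1$. The sublattice $\Lambda_1$ is primitive. The standard inequality
\[
\det(L\cap L')\det(L+L')\le\det(L)\det(L')
\]
shows that the sum of two sublattices of least determinant again has least determinant. Hence $\Lambda_1$ is unique, and so it is $G$-invariant. Let $W$ be its span, and let $\Lambda_2$ be the orthogonal projection of $\Lambda$ onto $W^\perp$.

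Every sublattice of $\Lambda_2$ is the projection of a lattice $L$ with $\Lambda_1\subset L\subset\Lambda$, and has determinant $\det L/\det\Lambda_1\ge1$. Every primitive sublattice of the dual lattice $\Lambda_1^*\subset W$ is the annihilator of a primitive sublattice $L\subset\Lambda_1$, and it too has determinant $\det L/\det\Lambda_1\ge1$. By Theorem \ref{thm.rm}, each of $\Lambda_2$ and $\Lambda_1^*$ has at most
\[
N:=\tfrac32\exp\bigl(100\pi(\log r+2)^2M\bigr)
\]
points of squared length at most $M$.

Let $u_1$ be the projection of $u$ onto $W$, and $v_2$ the projection of $v$ onto $W^\perp$. Then $u_1\in\Lambda_1^*$ and $v_2\in\Lambda_2$, and both have squared length at most $M$. Both lattices are $G$-invariant, so the stabilisers $K$ of $u_1$ and $H$ of $v_2$ have index at most $N$. Since $W$ is invariant,
\[
f(x)=\langle u_1,\lambda(x)v\rangle+\langle u,\lambda(x)v_2\rangle .
\]
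The first term is constant on $Kx$ and the second is constant on $xH$. The sets $Kx\cap xH=x(x^{-1}Kx\cap H)$ partition $G$ into at most $N^2$ cosets. On each of these, $f$ is an integer of absolute value at most $M$ by \eqref{eq.norms}. So $f$ is a sum of at most $MN^2$ signed indicator functions of cosets.
\end{proof}

\section{Concluding remarks}\label{sec.con}

The exponential in Theorem \ref{thm.main} is necessary. Let $p$ be an odd prime, $G=\Z/p\Z$ and $A=\{1,\dots,(p-1)/2\}$, so that $M:=\An{1_A}=O(\log p)$. By Galois conjugation, every non-constant integer-valued function on $G$ has rank at least $p-1$. Suppose that $1_A=f_1+\dots+f_k$ with each $f_i$ integer-valued. Then $1_A$ is constant outside the supports of the non-constant $f_i$, so these supports have total size at least $(p-1)/2$. It follows that
\[
k\max_iU(f_i)\ge\frac{(p-1)^2}{2p}=\exp(\Omega(M)).
\]

Two subgroups are needed in Theorem \ref{thm.cosets}. Let $\Z/m\Z$ act on $\F_2^m$ by cyclic shifts, and on $G=\F_2^m\rtimes\Z/m\Z$ consider
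\[
f(y,j):=(-1)^{y_0}+(-1)^{y_j}.
\]
Each term is a coefficient of the $m$-dimensional monomial representation, taken between a basis vector and the sum of all the basis vectors. Hence $\An f\le2\sqrt m$ and $r(f)\le2m$. No non-zero element of $\F_2^m$ is a left or a right period of $f$. So any single subgroup of periods has index at least $2^m\ge2^{\An{f}^2/4}$, whereas the theorem gives $\exp(O(\sqrt m\log^2m))$ cosets.

Sharper forms of the reverse Minkowski theorem, such as the recent one in \cite{LRR}, reduce the power of $\log r$ in Theorem \ref{thm.cosets}. They do not remove it, and they do not take advantage of a small support. By Theorem \ref{thm.main}, the bound $L(M)=\exp(O(M))$ is now equivalent to the assertion that every integer-valued $f$ is a signed sum of $U(f)^{O(1)}\exp(O(\An f))$ indicator functions of cosets. We have not been able to decide this.

\end{document}
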